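# ScreeNOT Without Singular Vectors: A Short Proof of Exact MSE-Optimal Thresholding in Correlated Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donoho, Gavish and Romanov showed that their ScreeNOT rule for thresholding singular values is exactly optimal: for generic signals, almost surely and in all sufficiently large dimensions, no other threshold has smaller squared error on the observed matrix. Their proof rests on the asymptotics of singular vectors, both for outliers and at the edge of the noise bulk. We give a short proof that needs no such asymptotics. The Eckart–Young inequality traps the loss of a truncated SVD between difference quotients of its singular values, taken with respect to the signal strength. The limits of the singular values therefore determine the limit of the loss, and we obtain those limits by counting eigenvalues. The argument uses only textbook linear algebra and concentration on the sphere. It recovers the three main theorems on ScreeNOT in full, and also allows repeated signal singular values.

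## 1. Introduction

A standard way to recover a low-rank matrix $X$ from a noisy observation $Y=X+Z$ is to compute a singular value decomposition (SVD) $Y=\sum_i y_i\,\mathbf u_i\mathbf v_i^\top$ and keep the terms above a threshold:
$$
\hat X_\theta=\sum_{i:\,y_i>\theta}y_i\,\mathbf u_i\mathbf v_i^\top .
$$

Which threshold is best? Cattell's scree plot [4] leaves the choice to visual inspection. For white noise and squared error, Gavish and Donoho [6] found the asymptotically optimal value; related work on truncation and shrinkage includes [9, 11, 12]. Donoho, Gavish and Romanov [5] treated noise with an unknown limiting spectrum and proved a much stronger form of optimality. Their data-driven threshold, ScreeNOT, eventually minimizes $\|\hat X_\theta-X\|_F^2$ over all $\theta$, for the very matrices $X$ and $Y$ at hand.

Their proof, which is the only one we know, expands the loss in inner products between true and empirical singular vectors. For outlying singular values, it takes the limits of these inner products from Benaych-Georges and Nadakuditi [2]. An oracle may also keep components at the edge of the noise bulk, where there is no spectral gap. For those, [5] proves a separate decorrelation result, using an arrowhead representation from [10], two auxiliary lemmas and a conditioning argument. Local laws give finer information on such vectors [8, 13], but for more structured noise. We show that all of this singular vector analysis can be omitted.

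**Underlying analysis.** Let $\hat X_{[m]}$ be the sum of the first $m$ terms of the SVD of $Y$. Introduce a signal strength $t$, and let $E(t)$ be the sum of the $m$ largest squared singular values of $Z+tX$. The loss is
$$
\|X-\hat X_{[m]}\|_F^2=\|X\|_F^2+E(1)-2\langle X,\hat X_{[m]}\rangle ,
$$
where $\langle P,N\rangle=\operatorname{tr}P^\top N$. Only the last term involves singular vectors. Since $\hat X_{[m]}$ is a candidate for the best rank-$m$ approximation of $Z+tX$, the Eckart–Young theorem gives
$$
E(t)\ \ge\ E(1)+2(t-1)\langle X,\hat X_{[m]}\rangle .
$$
If $E(t)$ has a differentiable large-matrix limit, then $2\langle X,\hat X_{[m]}\rangle$ must converge to the derivative of that limit at $t=1$. No spectral gap is needed, so outliers and edge components are handled together.

For example, in square white noise a signal singular value $x>1$ produces an outlier at $y=x+1/x$. Keeping it changes the loss by $y^2-2xy\,\frac{dy}{dx}=y\,(3/x-x)$. This vanishes at $x=\sqrt3$, which gives the threshold $y=4/\sqrt3$ of [6].

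**Contributions.** We prove Theorems 1–3 of [5] without invoking any result of [5] or any theorem of random matrix theory. We also drop the assumption that the signal singular values are distinct. The separate convergence-rate estimate of [5] is not considered here.

The threshold functional, the algorithm and the theorems are due to [5]. The singular value limits in Lemma 2, and the reduction to a $2r\times2r$ matrix, are due to [2]. We reprove these limits by the classical Birman–Schwinger counting principle, in place of tracking the zeros of a determinant. Reading an overlap from the derivative of an eigenvalue is the Hellmann–Feynman principle, and passing to the limit by convexity is known as Griffiths' lemma. The closest use of this device that we know is by Bandeira, Cipolloni, Schröder and van Handel [1, Theorem 2.9], for the top eigenvector of a spiked self-adjoint matrix; see also [3, Section 9.5]. Our contribution is to apply it, through Eckart–Young, directly to the loss at every fixed rank, including ranks above that of the signal.

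**Outline.** Section 2 recalls the procedure, and Section 3 gives the model and the classical facts we use. Section 4 states the results, and Section 5 contains all the proofs.

## 2. The ScreeNOT procedure

Let $H$ be a compactly supported CDF on $[0,\infty)$, let $\mathcal Z_+(H)$ be the upper edge of its support, and let $\gamma\in(0,1]$. For $y>\mathcal Z_+(H)$, put
$$
\varphi(y;H)=\int\frac{y}{y^2-z^2}\,dH(z),\qquad 
\tilde\varphi_\gamma(y;H)=\gamma\,\varphi(y;H)+\frac{1-\gamma}{y},
$$
$$
\mathcal D_\gamma(y;H)=\varphi(y;H)\,\tilde\varphi_\gamma(y;H),\qquad
\Psi_\gamma(y;H)=y\,\frac{\mathcal D_\gamma'(y;H)}{\mathcal D_\gamma(y;H)} .
$$
The **optimal threshold functional** is
$$
T_\gamma(H)=\inf\{y>\mathcal Z_+(H):\ \Psi_\gamma(y;H)\ge-4\}.
$$

The inputs to ScreeNOT are the singular values $y_1\ge\dots\ge y_p$ of an $n\times p$ matrix, $p\le n$, and an upper bound $k$ on the signal rank, with $2k+1<p$.

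**Step 1.** Replace $y_1,\dots,y_k$ by $\tilde y_1,\dots,\tilde y_k$, using one of three rules, labeled $\star\in\{0,\mathrm w,\mathrm i\}$:

- *Transport to zero:* $\tilde y_j=0$.
- *Winsorization:* $\tilde y_j=y_{k+1}$.
- *Imputation:* $\displaystyle \tilde y_j=y_{k+1}+\frac{1-((j-1)/k)^{2/3}}{2^{2/3}-1}\,(y_{k+1}-y_{2k+1})$.

**Step 2.** Form the empirical CDF $F^\star_{n,k}$ of $\tilde y_1,\dots,\tilde y_k,y_{k+1},\dots,y_p$.

**Step 3.** Return $\hat\theta_n=T_{p/n}(F^\star_{n,k})$.

The imputation rule is the one in [5, Section 2.3]. Section 4.2 of [5] prints the last factor with the opposite sign. That factor tends to zero, and our proof covers either version.

## 3. Setup and background

We observe $n\times p$ matrices $Y_n=X_n+Z_n$, under the following assumptions from [5].

1. **Shape.** $p=\lceil\gamma n\rceil$ for a fixed $\gamma\in(0,1]$.
2. **Signal.** $X_n=A_n\Lambda B_n^\top$, where $\Lambda=\operatorname{diag}(x_1,\dots,x_r)$ and $x_1\ge\dots\ge x_r>0$ are fixed. (In [5] they must also be distinct.) We write $\mathbf x=(x_1,\dots,x_r)$ and set $x_i=0$ for $i>r$.
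3. **Incoherence.** The columns $\mathbf a_i$ of $A_n$ and $\mathbf b_i$ of $B_n$ are uniformly distributed orthonormal $r$-frames in $\mathbb R^n$ and $\mathbb R^p$. The matrices $A_n,B_n,Z_n$ are independent.
4. **Noise bulk.** The empirical CDF $F_{Z_n}$ of the $p$ singular values of $Z_n$ converges weakly, almost surely, to a fixed compactly supported CDF $F_Z$, with $z_+:=\mathcal Z_+(F_Z)>0$.
5. **No noise outliers.** $\|Z_n\|\to z_+$ almost surely.
6. **Thick edge.** $\int(y-z)^{-2}\,dF_Z(z)\to\infty$ as $y\downarrow z_+$.

We write $\sigma_i(\cdot)$ for the $i$-th largest singular value, and $y_{i,n}=\sigma_i(Y_n)$. The loss and the oracle loss are
$$
\mathrm{SE}_n[\mathbf x|\theta]=\|X_n-\hat X_\theta\|_F^2,\qquad 
\mathrm{SE}_n^*[\mathbf x]=\min_{\theta\ge0}\mathrm{SE}_n[\mathbf x|\theta].
$$

**Notation.** When $H=F_Z$ we write simply $\varphi,\tilde\varphi,\mathcal D,\Psi$ and $T$. On $(z_+,\infty)$, the functions $\varphi$ and $\tilde\varphi$ are positive, have negative derivatives and vanish at infinity. The same is therefore true of $\mathcal D$. Let $x_+=\lim_{y\downarrow z_+}\mathcal D(y)^{-1/2}\ge0$, and define
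$$
\mathcal Y(x)=\mathcal D^{-1}(x^{-2}),\qquad 
\mathcal C(x)=-\frac{2}{x^3\,\mathcal D'(\mathcal Y(x))}\qquad (x>x_+).
$$
For $0\le x\le x_+$, set $\mathcal Y(x)=z_+$ and $\mathcal C(x)=0$. The function $\mathcal Y$ is continuous and nondecreasing. For every $i\ge1$, put
$$
y_{i,\infty}=\mathcal Y(x_i),\qquad 
\Delta_i=y_{i,\infty}^2-2x_i\,y_{i,\infty}\,\mathcal C(x_i).
$$

### 3.1. Classical tools

We use four textbook facts; see [7] for the first three and [14, Section 5.1] for the last.

- **Eckart–Young.** If $\operatorname{rank}N\le m$, then $\|P-N\|_F^2\ge\|P\|_F^2-\sum_{i\le m}\sigma_i(P)^2$.
- **Weyl.** If $\operatorname{rank}(P-N)\le r$, then $\sigma_{i+r}(P)\le\sigma_i(N)$.
- **Sylvester.** If $S$ is symmetric and $C$ is invertible, then $S$ and $C^\top SC$ have the same number of positive eigenvalues.
- **Lévy.** If $\mathbf w$ is uniform on the unit sphere of $\mathbb R^d$ and $f$ is $\kappa$-Lipschitz there, then $\mathbb P\{|f(\mathbf w)-\mathbb Ef(\mathbf w)|>\varepsilon\}\le2e^{-cd\varepsilon^2/\kappa^2}$, for an absolute constant $c>0$.

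### 3.2. Two consequences of the assumptions

By Assumption 4, for each $s<z_+$, the fraction of singular values of $Z_n$ exceeding $s$ is eventually bounded away from zero. Together with Weyl's inequality and Assumption 5, this shows that almost surely, for all $t>0$ and all indices $j_n=o(p)$,
$$
\liminf_n\sigma_{j_n}(Z_n+tX_n)\ge z_+,\qquad 
\limsup_n\sigma_{r+1}(Z_n+tX_n)\le z_+ . \tag{3.1}
$$

Next, suppose that $H_n\to F_Z$ weakly and $\limsup_n\mathcal Z_+(H_n)\le z_+$. Then, for each $y>z_+$,
$$
\varphi(y;H_n)\to\varphi(y),\qquad 
\tilde\varphi_{p/n}(y;H_n)\to\tilde\varphi(y),\qquad 
\Psi_{p/n}(y;H_n)\to\Psi(y). \tag{3.2}
$$
Indeed, $p/n\to\gamma$, and the integrands defining $\varphi$ and $\varphi'$ are continuous on $[0,(y+z_+)/2]$, which eventually contains all the supports.

## 4. Results

Assumptions 1–6 are in force throughout. "Eventually" means for all sufficiently large $n$, and "has the sign of" includes the case in which both quantities vanish.

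### 4.1. Optimal singular value thresholding

The first lemma collects the calculus we need.

**Lemma 1.**

1. *For any $H$ and $\gamma$, the set $\{y>\mathcal Z_+(H):\Psi_\gamma(y;H)\ge-4\}$ is a half-line extending to $+\infty$.*
2. *We have $T>z_+$, and $\Psi(y)+4$ has the sign of $y-T$ for all $y>z_+$.*
3. *The function $\mathcal Y$ is differentiable on $(0,\infty)$, with $\mathcal Y'=\mathcal C$.*
4. *For every $i\ge1$, $\Delta_i$ has the sign of $T-y_{i,\infty}$.*

As in [5], the optimal asymptotic loss is
$$
\mathrm{ASE}^*[\mathbf x]=\sum_{i=1}^r\min\{x_i^2,\ x_i^2+\Delta_i\},
$$
and the **asymptotic optimal interval** has endpoints
$$
\underline\Theta=\max\{y_{i,\infty}:y_{i,\infty}<T\},\qquad 
\overline\Theta=\min\{y_{i,\infty}:y_{i,\infty}>T\}.
$$
Here $i$ ranges over all positive integers and $\min\emptyset=\infty$. Thus $z_+\le\underline\Theta<T<\overline\Theta$. The thresholds $\theta_n$ below may depend arbitrarily on the data.

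**Theorem 1.**

1. *Almost surely, $\mathrm{SE}_n^*[\mathbf x]\to\mathrm{ASE}^*[\mathbf x]$.*
2. *If $\theta_n\to\theta\in(\underline\Theta,\overline\Theta)$ almost surely, then $\mathrm{SE}_n[\mathbf x|\theta_n]\to\mathrm{ASE}^*[\mathbf x]$ almost surely.*

**Theorem 2.**

1. *Suppose that $T\notin\{y_{1,\infty},\dots,y_{r,\infty}\}$. If $\theta_n\to\theta\in(\underline\Theta,\overline\Theta)$ almost surely, then almost surely $\mathrm{SE}_n[\mathbf x|\theta_n]=\mathrm{SE}_n^*[\mathbf x]$ eventually.*
2. *There is $\delta=\delta(\mathbf x;F_Z,\gamma)>0$ such that, if $\theta_n\to\theta\notin[\underline\Theta,\overline\Theta]$ almost surely, then almost surely $\mathrm{SE}_n[\mathbf x|\theta_n]>\mathrm{SE}_n^*[\mathbf x]+\delta$ eventually.*

### 4.2. The guarantee for ScreeNOT

**Theorem 3.** *Let $k=k_n$ satisfy $k_n\ge r$ and $k_n/p\to0$. For any $\star\in\{0,\mathrm w,\mathrm i\}$, the threshold $\hat\theta_n=T_{p/n}(F^\star_{n,k})$ almost surely satisfies the following.*

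1. *$\hat\theta_n\to T$.*
2. *$\mathrm{SE}_n[\mathbf x|\hat\theta_n]\to\mathrm{ASE}^*[\mathbf x]$.*
3. *If $T\notin\{y_{1,\infty},\dots,y_{r,\infty}\}$, then $\mathrm{SE}_n[\mathbf x|\hat\theta_n]=\mathrm{SE}_n^*[\mathbf x]$ eventually.*

## 5. Proofs

### 5.1. The threshold functional

**Proof of Lemma 1.** Let $\mu_j=\int z^{2j}\,dH(z)$. For $y>\mathcal Z_+(H)$, the geometric series gives
$$
y\,\varphi(y;H)=1+\sum_{j\ge1}\mu_jy^{-2j},\qquad 
y\,\tilde\varphi_\gamma(y;H)=1+\gamma\sum_{j\ge1}\mu_jy^{-2j}.
$$
Hence $\mathcal D_\gamma=\sum_{j\ge0}c_jy^{-2j-2}$, with $c_0=1$ and $c_j\ge\mu_j\ge0$. Differentiating term by term,
$$
y^2\mathcal D_\gamma\cdot(\Psi_\gamma+4)=y^3\mathcal D_\gamma'+4y^2\mathcal D_\gamma=2\,(1-Q(y)),\qquad 
Q(y):=\sum_{j\ge2}(j-1)c_jy^{-2j}.
$$
The function $Q$ is continuous, nonincreasing and tends to $0$ at infinity. This proves (1).

Now take $H=F_Z$. Since $c_j\ge\mu_j$,
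$$
Q(y)\ \ge\ \int\frac{z^4}{(y^2-z^2)^2}\,dF_Z(z)\ \longrightarrow\ \infty\qquad(y\downarrow z_+).
$$
The divergence follows from Assumption 6, because $z^4/(y+z)^2$ stays bounded away from zero for $z\in[z_+/2,z_+]$, while $(y-z)^{-2}$ stays bounded for $z\le z_+/2$. So $Q$ decreases strictly from $\infty$ to $0$. It equals $1$ at exactly one point, which is $T$. This proves (2).

For (3), differentiate $\mathcal D(\mathcal Y(x))=x^{-2}$ to get $\mathcal Y'=\mathcal C$ on $(x_+,\infty)$. On $(0,x_+)$ both sides vanish. It remains to consider the point $x_+$, when $x_+>0$. The series shows that $-y^3\mathcal D'(y)\ge2Q(y)\to\infty$ as $y\downarrow z_+$, so $\mathcal C(x)\to0$ as $x\downarrow x_+$. By the mean value theorem, $\mathcal Y'(x_+)=0=\mathcal C(x_+)$.

For (4), write $y=y_{i,\infty}$. If $x_i\le x_+$, then $\Delta_i=z_+^2>0$ and $y=z_+<T$. Otherwise $x_i\,\mathcal C(x_i)=-2\mathcal D(y)/\mathcal D'(y)=-2y/\Psi(y)$, so
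$$
\Delta_i=y^2\,\frac{\Psi(y)+4}{\Psi(y)} .
$$
Since $\Psi<0$, the claim follows from (2). ∎

### 5.2. The leading singular values

**Lemma 2** (Benaych-Georges and Nadakuditi [2]). *Almost surely, for every $t>0$ and every fixed $i\ge1$,*
$$
\sigma_i(Z_n+tX_n)\longrightarrow\mathcal Y(tx_i).
$$

**Proof.** For $i>r$ this is (3.1), so let $i\le r$. We suppress the index $n$. For an $n\times p$ matrix $P$, let
$$
\mathsf S(P)=\begin{pmatrix}0&P\\P^\top&0\end{pmatrix}.
$$
The $i$-th largest eigenvalue of $\mathsf S(P)$ is $\sigma_i(P)$. Also
$$
\mathsf S(X)=WJW^\top,\qquad 
W=\begin{pmatrix}A&0\\0&B\end{pmatrix},\qquad 
J=\begin{pmatrix}0&\Lambda\\\Lambda&0\end{pmatrix}.
$$
Fix a rational $y>z_+$. If $\|Z\|\le(y+z_+)/2$, let $G=(yI-\mathsf S(Z))^{-1}$, and otherwise let $G=0$. Then $\|G\|\le2/(y-z_+)$. Almost surely the first case eventually holds, and $G$ is then positive definite.

*Step 1: concentration.* We claim that, almost surely,
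$$
W^\top GW\longrightarrow\begin{pmatrix}\tilde\varphi(y)I_r&0\\0&\varphi(y)I_r\end{pmatrix}. \tag{5.1}
$$
The diagonal blocks of $G$ are eventually $G_{11}=y(y^2I-ZZ^\top)^{-1}$ and $G_{22}=y(y^2I-Z^\top Z)^{-1}$. By (3.2),
$$
\tfrac1n\operatorname{tr}G_{11}=\tilde\varphi_{p/n}(y;F_{Z_n})\to\tilde\varphi(y),\qquad 
\tfrac1p\operatorname{tr}G_{22}=\varphi(y;F_{Z_n})\to\varphi(y).
$$
Given $Z$, each vector $\mathbf w=\mathbf a_j$ or $\mathbf w=(\mathbf a_j+\mathbf a_l)/\sqrt2$, $j\ne l$, is uniform on the sphere. The function $\mathbf w^\top G_{11}\mathbf w$ is $2\|G\|$-Lipschitz, with mean $\frac1n\operatorname{tr}G_{11}$. By Lévy's inequality and the Borel–Cantelli lemma, it converges to $\tilde\varphi(y)$ almost surely. Polarization gives $A^\top G_{11}A\to\tilde\varphi(y)I_r$, and in the same way $B^\top G_{22}B\to\varphi(y)I_r$. Finally, given $Z$ and $B$, the entry $\mathbf a_j^\top G_{12}\mathbf b_l$ is a $\|G\|$-Lipschitz function of $\mathbf a_j$ with mean zero. It therefore tends to zero almost surely, which proves (5.1).

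From here on, work on the probability-one event where the convergences in Assumptions 4 and 5 hold and (5.1) holds for every rational $y>z_+$. This event does not depend on $t$.

*Step 2: counting.* Let $K=G^{1/2}\,\mathsf S(X)\,G^{1/2}$, and let $\lambda_i(K)$ be its $i$-th largest eigenvalue. For large $n$,
$$
G^{1/2}\big(\mathsf S(Z+tX)-yI\big)G^{1/2}=tK-I,
$$
so Sylvester's law gives
$$
\sigma_i(Z+tX)>y\iff t\,\lambda_i(K)>1. \tag{5.2}
$$
The eigenvalues of $K=(G^{1/2}W)(JW^\top G^{1/2})$ are those of the $2r\times2r$ matrix $JW^\top GW$, together with zeros. By (5.1),
$$
JW^\top GW\longrightarrow\begin{pmatrix}0&\varphi(y)\Lambda\\ \tilde\varphi(y)\Lambda&0\end{pmatrix},
$$
and the limit has eigenvalues $\pm x_j\sqrt{\mathcal D(y)}$, $1\le j\le r$. Hence $\lambda_i(K)\to x_i\sqrt{\mathcal D(y)}$.

By the definition of $\mathcal Y$, the number $tx_i\sqrt{\mathcal D(y)}-1$ has the sign of $\mathcal Y(tx_i)-y$. So (5.2) shows that eventually $\sigma_i(Z+tX)>y$ if $y<\mathcal Y(tx_i)$, and eventually $\sigma_i(Z+tX)\le y$ if $y>\mathcal Y(tx_i)$. This holds for every rational $y>z_+$. Together with the lower bound in (3.1), it proves the lemma. ∎

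The rest of the argument is deterministic and takes place on the same event.

### 5.3. The asymptotic loss at a fixed rank

Fix any SVD of $Y_n$, and let $\hat X_{[m]}$ be the sum of its first $m$ terms. Put
$$
L_n(m)=\|X_n-\hat X_{[m]}\|_F^2\quad(0\le m\le p),\qquad 
L(m)=\|\mathbf x\|^2+\sum_{i=1}^m\Delta_i\quad(m\ge0).
$$

**Proposition 1.** *Almost surely:*

1. *$L_n(m)\to L(m)$ for every fixed $m\ge0$;*
2. *$\displaystyle\liminf_n\min_{M\le m\le p}L_n(m)^{1/2}\ge\sqrt M\,z_+-\|\mathbf x\|$ for every fixed $M\ge1$.*

**Proof.** (1) Let $E_n(t)=\sum_{i\le m}\sigma_i(Z_n+tX_n)^2$, so that $E_n(1)=\|\hat X_{[m]}\|_F^2=\langle Y_n,\hat X_{[m]}\rangle$. Apply Eckart–Young to $P=Z_n+tX_n=Y_n+(t-1)X_n$ and $N=\hat X_{[m]}$:
$$
E_n(t)\ \ge\ 2\langle P,N\rangle-\|N\|_F^2\ =\ E_n(1)+2(t-1)\langle X_n,\hat X_{[m]}\rangle .
$$
Taking $t=1\pm h$ with $0<h<1$, we get
$$
\frac{E_n(1)-E_n(1-h)}{h}\ \le\ 2\langle X_n,\hat X_{[m]}\rangle\ \le\ \frac{E_n(1+h)-E_n(1)}{h}.
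$$
By Lemma 2, $E_n(t)\to E_\infty(t):=\sum_{i\le m}\mathcal Y(tx_i)^2$. The terms with $i>r$ are constant in $t$, and the others are differentiable by Lemma 1(3). Letting $n\to\infty$ and then $h\downarrow0$ gives
$$
2\langle X_n,\hat X_{[m]}\rangle\longrightarrow E_\infty'(1)=2\sum_{i\le m}x_i\,y_{i,\infty}\,\mathcal C(x_i).
$$
Therefore
$$
L_n(m)=\|\mathbf x\|^2+E_n(1)-2\langle X_n,\hat X_{[m]}\rangle\longrightarrow L(m).
$$

(2) For $m\ge M$, the triangle inequality gives
$$
L_n(m)^{1/2}\ge\|\hat X_{[m]}\|_F-\|X_n\|_F\ge\sqrt M\,y_{M,n}-\|\mathbf x\|.
$$
Now apply (3.1). ∎

### 5.4. Attaining the oracle loss

Let
$$
m_-=\#\{i:y_{i,\infty}>T\},\qquad m_+=\#\{i:y_{i,\infty}\ge T\}\le r,\qquad 
\mathcal M=\{m_-,\dots,m_+\}.
$$
By Lemma 1(4), $L(m)$ decreases strictly up to $m_-$, is constant on $\mathcal M$, and increases strictly after $m_+$. Its minimum is $\|\mathbf x\|^2+\sum_{i\le r}\min\{0,\Delta_i\}=\mathrm{ASE}^*[\mathbf x]$. Outside $\mathcal M$, it exceeds this minimum by at least
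$$
g=\min\{-\Delta_{m_-},\ \Delta_{m_++1}\}>0,
$$
where the first entry is omitted if $m_-=0$.

Choose $M$ with $\sqrt M z_+-\|\mathbf x\|\ge(\mathrm{ASE}^*[\mathbf x]+g)^{1/2}$. Apply Proposition 1(2) to the ranks $m\ge M$, and Proposition 1(1) to the finitely many others. This gives
$$
L_n(m)\to\mathrm{ASE}^*[\mathbf x]\quad(m\in\mathcal M),\qquad 
\liminf_n\min_{m\notin\mathcal M}L_n(m)\ge\mathrm{ASE}^*[\mathbf x]+g. \tag{5.3}
$$

A threshold $\theta$ selects the rank $m_n(\theta)=\#\{i:y_{i,n}>\theta\}$, and $\mathrm{SE}_n[\mathbf x|\theta]=L_n(m_n(\theta))$. With the convention $y_{0,n}=\infty$, we have $m_n(\theta)\in\mathcal M$ exactly when $y_{m_++1,n}\le\theta<y_{m_-,n}$. By Lemma 2, these two endpoints converge to $\underline\Theta$ and $\overline\Theta$. Hence, if $\theta_n\to\theta$, then eventually
$$
m_n(\theta_n)\in\mathcal M\ \text{ if }\theta\in(\underline\Theta,\overline\Theta),\qquad 
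m_n(\theta_n)\notin\mathcal M\ \text{ if }\theta\notin[\underline\Theta,\overline\Theta]. \tag{5.4}
$$

**Proof of Theorem 1.** Part (2) follows from (5.3) and (5.4). For part (1), note that
$$
\min_mL_n(m)\le\mathrm{SE}_n^*[\mathbf x]\le\mathrm{SE}_n[\mathbf x|T].
$$
The left side tends to $\mathrm{ASE}^*[\mathbf x]$ by (5.3), and the right side does so by part (2). ∎

**Proof of Theorem 2.** (1) The hypothesis on $T$ says that $\mathcal M$ is a single rank. By (5.3), this rank eventually minimizes $L_n$. By (5.4), $\theta_n$ eventually selects it. No threshold can then have smaller loss.

(2) By (5.3), (5.4) and Theorem 1(1),
$$
\liminf_n\big(\mathrm{SE}_n[\mathbf x|\theta_n]-\mathrm{SE}_n^*[\mathbf x]\big)\ge g .
$$
Take $\delta=g/2$. ∎

### 5.5. Estimating the threshold

**Proof of Theorem 3.** Write $H_n=F^\star_{n,k}$. By Weyl's inequality, the numbers of singular values of $Y_n$ and of $Z_n$ above any given level differ by at most $r$. Replacing $k$ values changes such a count by at most $k$. Thus
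$$
\sup_s|H_n(s)-F_{Z_n}(s)|\le\frac{r+k}{p}\to0,
$$
and $H_n\to F_Z$ weakly. Since $r\le k=o(p)$, (3.1) shows that $y_{k+1,n}$ and $y_{2k+1,n}$ both tend to $z_+$. Under each of the three rules, therefore, $\mathcal Z_+(H_n)\to z_+$, and (3.2) applies.

Fix $z_+<y'<T<y''$. By (3.2) and Lemma 1(2), eventually $\mathcal Z_+(H_n)<y'$ and
$$
\Psi_{p/n}(y';H_n)<-4<\Psi_{p/n}(y'';H_n).
$$
Lemma 1(1) then gives $y'\le\hat\theta_n\le y''$. This proves (1). Since $T\in(\underline\Theta,\overline\Theta)$, parts (2) and (3) follow from Theorems 1(2) and 2(1). ∎
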